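\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\rank}{rank}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Uniform convergence of the IDS without amenability]
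{Hamiltonians on sofic structures: Jumps of the integrated density of states and uniform convergence without amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider finite range Hamiltonians on unimodular random networks and approximate their integrated density of states (IDS) along arbitrary finite networks with the right local statistics. We prove that the convergence is uniform in the energy in two situations: for every geometry, if the single site conditional laws of the disorder are absolutely continuous with respect to some fixed measure, and for every disorder, if the geometry is treeable. No arithmetic condition is imposed on the matrix elements. The first case includes all finite alphabet models and all i.i.d.\ models on sofic groups. The second includes all invariant models on amenable, free and surface groups. We also show that the same statement without either hypothesis would imply the Singer conjecture for aspherical K\"ahler manifolds with residually finite fundamental group.
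\end{abstract}

\maketitle

\section{Introduction}

The integrated density of states (IDS) of a discrete Hamiltonian is the weak limit of normalized eigenvalue counting functions whenever the finite systems look locally like the infinite one. Since the IDS may have jumps, convergence at every energy is a separate problem. Lenz and Veseli\'c \cite{LV} solved it for amenable geometries. They proved that eigenspaces are spanned by compactly supported eigenfunctions and deduced uniform convergence along F{\o}lner sequences, with no condition on the values of the matrix elements.

Their first statement fails without amenability. The adjacency operator of the $(3,4)$-biregular tree has an $\ell^2$-kernel, but no eigenfunction of finite support. We show that uniform convergence nevertheless survives. We assume either a weak absolute continuity property (C) of the disorder, or treeability (T) of the geometry, and obtain the following.
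\begin{enumerate}[(a)]
\item Up to an arbitrarily small error, each jump of the IDS is accounted for by a local function whose sum is a lower bound for the eigenvalue multiplicity in \emph{every} finite system.
\item The counting functions converge to the IDS in the supremum norm along \emph{every} sequence of finite systems with the right local statistics.
\item In particular, normalized multiplicities converge to the jumps.
\end{enumerate}
Condition (C) is void for disorder with countably many values. It also holds for independent disorder with a completely arbitrary single site law. Condition (T) holds for any disorder on an amenable, free or surface group. Thus, for Cayley graphs, (b) contains the convergence theorem of \cite{LV}. Actions of continuous groups, which \cite{LV} also allows, are not considered here.

Let us compare this with earlier results. In the amenable case there are now quantitative estimates, see \cite{KSSV}. Veprev \cite{Ve} has extended the method of compactly supported eigenfunctions to amenable unimodular networks, and raises the question of general coefficients in the sofic case. Beyond amenability the known results go back to the integrality argument of L\"uck \cite{Lu}. It was extended to group ring elements with algebraic coefficients by Thom \cite{Th}, and to convergent graph sequences with integer weights by Ab\'ert, Thom and Vir\'ag \cite{ATV}. Jaikin-Zapirain \cite{Ja} removed the arithmetic assumption for group rings of sofic groups, that is, for periodic operators.

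For random operators on sofic groups, Schumacher and Schwarzenberger \cite{SS} proved weak convergence. The closest result to ours is due to Donoso-Echenique, Pogorzelski and Schr\"odl-Baumann \cite{DPS}. They prove uniform convergence for random operators with \emph{finitely many rational} coefficients, and they state that the case of real or complex coefficients is open. Corollary~\ref{c-countable} removes the rationality assumption. Our main theorems go further and allow continuously distributed coefficients, where no finitely generated field contains the matrix elements. Along the way we obtain a short elementary proof of the approximation theorem of \cite{Ja}.

One would like to have (b) with neither (C) nor (T). We do not prove this, and we know no counterexample. We do prove that it would imply the Singer conjecture for closed aspherical K\"ahler manifolds with residually finite fundamental group. To our knowledge that conjecture is open.

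The paper is arranged as follows. Section~\ref{s-setting} contains the setting and the results. Section~\ref{s-arith} treats matrices with finitely many different entries. In Sections~\ref{s-disc} and~\ref{s-C} we prove (a) under condition (C), and in Section~\ref{s-T} under condition (T). Uniform convergence is deduced in Section~\ref{s-proof}. Section~\ref{s-models} discusses models, and Section~\ref{s-singer} the relation to the Singer conjecture.

\section{Setting and results}\label{s-setting}

Fix $D\in\NN$, a finite set of colours and a standard Borel space $S$. A \emph{network} $(G,\omega)$ consists of a countable graph $G=(V,E)$ with degrees at most $D$ and coloured oriented edges, and of marks $\omega\in S^V$. The ball $B_r(x)$ is regarded as an induced subnetwork rooted at $x$. A \emph{local function} is a bounded real Borel function $f(G,\omega,x)$ which, for some $r$, depends only on the isomorphism class of $B_r(x)$. On a finite network we write
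\[
\langle f\rangle_{G,\omega}:=\frac1{|V|}\sum_{x\in V}f(G,\omega,x).
\]
The Hamiltonians are given by local rules.
\begin{itemize}
\item[(A)] $H$ assigns to every network a Hermitian matrix $H_{G,\omega}$ indexed by $V$, with uniformly bounded entries. For some $R\in\NN$, the entry $H_{G,\omega}(x,y)$ vanishes if $y\notin B_R(x)$, and otherwise it is a Borel function of the isomorphism class of $(B_R(x),y)$.
\end{itemize}
We denote by $\|H\|$ a common bound for the operator norms.

Let $\mu$ be the law of a random connected network $(G,\omega)$ with root $o$. We realize it with $V\subset\NN$ and $o=1$. Throughout, $\mu$ is \emph{unimodular} \cite{AL}. This means that the mass transport principle
\[
\EE\sum_{x\in V}F(G,\omega,o,x)=\EE\sum_{x\in V}F(G,\omega,x,o)
\]
holds for all isomorphism invariant Borel functions $F\ge0$. A Cayley graph with an invariant random marking is an example. Ergodicity is not assumed. We abbreviate $\EE f:=\EE f(G,\omega,o)$. The density of states measure and the IDS are
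\[
\nu_H(I):=\EE\langle\delta_o,\chi_I(H_{G,\omega})\delta_o\rangle,\qquad N_H(\lambda):=\nu_H((-\infty,\lambda]).
\]
For a finite network, $N_{G,\omega}(\lambda)$ is the number of eigenvalues of $H_{G,\omega}$ in $(-\infty,\lambda]$, divided by $|V|$.

We need one of the following two conditions.
\begin{itemize}
\item[(C)] There is a probability measure $\pi$ on $S$ such that, for each vertex $x$, the conditional law of $\omega_x$ given $G$ and $(\omega_y)_{y\ne x}$ is almost surely absolutely continuous with respect to $\pi$.
\item[(T)] Attach independent labels $u_x$, uniform in $[0,1]$, to the vertices. There is a Borel assignment of a graph $\cT$ with vertex set $V$ to $(G,\omega,u)$, compatible with isomorphisms and independent of the root, such that $\cT$ is almost surely a tree.
\end{itemize}
The measure $\pi$ is arbitrary and may have atoms or be singular continuous. The tree $\cT$ need not be a subgraph of $G$.

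The first result is deterministic.

\begin{thm}\label{main1}
Let $\cA\subset\CC$ be finite, $m\in\NN$ and $\eps>0$. There is $\delta>0$ such that, for all $n$, every $n\times n$ matrix with entries in $\cA$ and at most $m$ nonzero entries in each row and column has at most $\eps n$ singular values in $(0,\delta]$.
\end{thm}

The next theorem is our substitute for compactly supported eigenfunctions.

\begin{thm}\label{main2}
Let $H$ satisfy (A) and let $\mu$ satisfy (C) or (T). For all $\lambda\in\RR$ and $\eps>0$ there is a local function $f$ with $\EE f\ge\nu_H(\{\lambda\})-\eps$ such that
\begin{equation}\label{e-minorant}
\dim\ker(H_{G,\omega}-\lambda)\ge\sum_{x\in V}f(G,\omega,x)\quad\text{for every finite network }(G,\omega).
\end{equation}
\end{thm}

\begin{thm}\label{main3}
Let $H$ satisfy (A) and let $\mu$ satisfy (C) or (T). There is a countable family of local functions with the following property. If finite networks $(G_n,\omega_n)$ satisfy $\langle f\rangle_{G_n,\omega_n}\to\EE f$ for every $f$ in the family, then
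\[
\lim_{n\to\infty}\|N_{G_n,\omega_n}-N_H\|_\infty=0 .
\]
\end{thm}

Conditions (C) and (T) concern only the limit. What is asked of the approximating networks is also necessary, in the following sense.

\begin{cor}\label{c-equiv}
Let $\mu$ satisfy (C) or (T), and let $(G_n,\omega_n)$ be random finite networks. The following are equivalent.
\begin{itemize}
\item[(i)] For each local function $f$, $\langle f\rangle_{G_n,\omega_n}\to\EE f$ in probability.
\item[(ii)] For each $H$ satisfying (A), $\|N_{G_n,\omega_n}-N_H\|_\infty\to0$ in probability.
\end{itemize}
The same holds with almost sure convergence in both statements.
\end{cor}

\begin{rem}
Testing only continuous local functions is not enough. Take $S=[0,1]$, $\omega_n\equiv1/n$, $\omega\equiv0$, and let $H$ be multiplication by the marks.
\end{rem}

\section{Integer polynomials and small singular values}\label{s-arith}

In this section we prove Theorem~\ref{main1}. L\"uck's argument uses that a nonzero integer is not small. We use instead that a nonzero integer polynomial is not very flat at a generic point. As in \cite{Ja}, there is an induction on the transcendence degree. The induction step estimates a resultant of derivatives. This device comes from Gel'fond's transcendence criterion and its versions with multiplicities \cite{LR}.

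Let $\|P\|_1$ be the sum of the moduli of the coefficients of $P\in\ZZ[z_1,\dots,z_k]$. We say that $P$ has \emph{size at most} $n$ if $\|P\|_1\le e^n$ and its partial degrees $d_1,\dots,d_k$ are at most $n$. The Mahler measure $\mathsf M$ is multiplicative, and for $P\ne0$
\begin{equation}\label{e-mahler}
1\le\mathsf M(P)\le\|P\|_1\le2^{d_1+\dots+d_k}\,\mathsf M(P),
\end{equation}
see \cite[Section 1.6]{BG}. For a fixed $c\in\CC^k$, let $|P|_\delta$ be the maximum of $|P|$ on the closed polydisc of radius $\delta$ about $c$.

\begin{lem}\label{l-flat}
Let $c_1,\dots,c_k$ be algebraically independent over $\QQ$, and let $0<\eps\le1$. There is $\delta_0\in(0,1)$ such that $|P|_\delta\ge\delta^{\eps n}$ for all $0<\delta\le\delta_0$, all $n\ge1$ and all $P\ne0$ of size at most $n$.
\end{lem}

\begin{proof}
The case $k=0$ is trivial. Let $k\ge1$, assume the lemma for $k-1$, and write $z=(z',t)$. Suppose that $|P|_\delta<\delta^{\eps n}$. We derive a contradiction when $\delta$ is small in terms of $c$ and $\eps$. Constants $C$ depend only on $c$ and $\eps$. Replacing $P$ by a power, we may assume $n\ge24/\eps$. Then $q:=\lceil\eps n/8\rceil\le\eps n/6$.

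A nonconstant irreducible factor of $P$ of multiplicity greater than $q$ has partial degrees at most $8/\eps$ and Mahler measure at most $e^{8/\eps}$. By \eqref{e-mahler} it belongs to a finite set which does not depend on $P$ or $n$. No member of this set vanishes at $c$. So, for small $\delta$, all members have modulus at least $1/C$ on the polydisc. Remove all these factors from $P$. There are at most $kn$ of them, counted with multiplicity. By \eqref{e-mahler}, the remaining polynomial $Q$ satisfies
\[
\|Q\|_1\le C^n,\qquad |Q|_\delta\le C^n\delta^{\eps n}.
\]
Let $d\le n$ be its degree in $t$, and write $Q(z',c_k+\tau)=\sum_{i=0}^dQ_i(z')\tau^i$. For $z'$ in the polydisc of radius $\delta$ we have $|Q_i(z')|\le C^n$ for all $i$. Cauchy's inequality gives
\begin{equation}\label{e-cauchy}
|Q_i(z')|\le C^n\delta^{\eps n/2}\qquad(i\le2q).
\end{equation}

Suppose first that $d\le2q$. The leading coefficient $Q_d$ is a nonzero integer polynomial in $z'$ of size at most $Cn$. By induction $|Q_d|_\delta\ge\delta^{\eps n/4}$ for small $\delta$. This contradicts \eqref{e-cauchy}.

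Now let $d>2q$. The roots $t_1,\dots,t_d$ of $Q$ in an algebraic closure of $\QQ(z')$ have multiplicity at most $q$. Put
\[
\widetilde Q:=\sum_{j=0}^qa_j\,\frac{\partial_t^jQ}{j!}.
\]
Each $\widetilde Q(z',t_i)$ is a nonzero linear form in $(a_0,\dots,a_q)$. The product of these $d$ forms cannot vanish on all of $\{0,\dots,d\}^{q+1}$. Choose $(a_j)$ in this grid such that it does not vanish. Let $P^*(z')$ be the $2d\times2d$ Sylvester determinant of $Q$ and $\widetilde Q$, both taken with formal degree $d$. Then
\[
P^*=\pm Q_d^{\,d}\prod_{i=1}^d\widetilde Q(z',t_i)
\]
is a nonzero integer polynomial. It has size at most $Cn^2$, since $\|\widetilde Q\|_1\le C^n$.

The resultant is invariant under translation of $t$. Thus $P^*$ is also the determinant whose rows are the coefficients, in the variable $\tau$, of $\tau^jQ$ and $\tau^j\widetilde Q$ for $0\le j<d$. All entries are bounded by $C^n$. The $q$ columns belonging to $\tau^0,\dots,\tau^{q-1}$ involve only the $Q_i$ with $i<2q$. Their entries are therefore bounded by $C^n\delta^{\eps n/2}$. Hence
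\[
|P^*|_\delta\le C^{n^2}\delta^{q\eps n/2}\le C^{n^2}\delta^{\eps^2n^2/16}.
\]
By induction $|P^*|_\delta\ge\delta^{\eps^2n^2/32}$ for small $\delta$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The field $\QQ(\cA)$ has finite degree $g$ over $\QQ(c)$, where $c=(c_1,\dots,c_k)$ is a transcendence basis. Let $\varrho$ be its regular representation by $g\times g$ matrices over $\QQ(c)$. A fixed complex matrix conjugates each $\varrho(a)$ to $\operatorname{diag}(\sigma_1(a),\dots,\sigma_g(a))$, where the $\sigma_j$ are the embeddings into $\CC$ over $\QQ(c)$ and $\sigma_1$ is the inclusion. Replace each entry $a$ of a given matrix $A$ by the block $\varrho(a)$, and multiply by a common denominator of $\varrho(\cA)$. The ordered singular values of the result agree, up to a bounded factor, with those of $\bigoplus_j\sigma_j(A)$. These include the singular values of $A$. So we may assume $\cA\subset\ZZ[c]$.

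Then $A=A(c)$ for a matrix $A(z)$ of integer polynomials from a fixed finite set. On the polydisc of radius $\delta\le1$ we have $\|A(z)\|\le C$ and $\|A(z)-A\|\le C\delta$, where $C$ depends only on $\cA$ and $m$. Let $r=\rank A$, and let $P(z)$ be an $r\times r$ minor with $P(c)\ne0$. It has size at most $Cn$. Moreover, $|P(z)|$ is at most the product of the $r$ largest singular values of $A(z)$. If $A$ has more than $\eps n$ singular values in $(0,\delta]$, it follows that $|P|_\delta\le C^n\delta^{\eps n}$. Lemma~\ref{l-flat} gives $|P|_\delta\ge\delta^{\eps n/2}$ for small $\delta$. The two bounds are incompatible once $\delta$ is small in terms of $\cA$, $m$ and $\eps$.
\end{proof}

\section{Discretization of the disorder}\label{s-disc}

In this section and the next we assume (C). We want to replace the marks by finitely many values without changing a given jump by much. Rounding the matrix elements is of no use, because it destroys algebraic relations between them and creates new ones. We resample the marks from a finite random table instead.

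Let $b$ bound the number of vertices in a ball of radius $2R$. An \emph{environment} $z$ is a ball $B_{2R}(x)$ in which the mark of the centre $x$ is erased. Let $F_z(t)$ be the block of $H$ on $B_R(x)\times B_R(x)$ when $x$ has mark $t$. By (A) this block is determined by $z$ and $t$, and no entry outside it depends on $t$. Let $\Phi_z(t)$ be the vector of all monomials of degree at most $b$ in the entries of $F_z(t)$, including $1$. Its length is bounded by a constant $d_0$. Renumbering the vertices only permutes its coordinates, so the constructions below are isomorphism invariant.

\begin{lem}\label{l-classes}
There are equivalence relations $\sim_z$ on $S$, each with countably many classes, such that $\{(z,t,t')\mid t\sim_zt'\}$ is Borel and every class $Z$ of $\sim_z$ has the following properties.
\begin{enumerate}[(a)]
\item For each linear form $\ell$, the function $\ell\circ\Phi_z$ vanishes either on all of $Z$ or only on a $\pi$-null subset of $Z$.
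\item For each $t'\in Z$ and each probability measure $\pi'\ll\pi$,
\[
\lim_{K\to\infty}\ \sup_\ell\ \pi'\bigl\{t\in Z\bigm| |\ell(\Phi_z(t'))|>K|\ell(\Phi_z(t))|\bigr\}=0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $t_1,t_2,\dots$ be independent with law $\pi$. Let $\cU_z$ be the countable set of subspaces which, for some $k\le d_0$, equal $\lin\{\Phi_z(t_1),\dots,\Phi_z(t_k)\}$ with positive probability. Put $t\sim_zt'$ if $\Phi_z(t)$ and $\Phi_z(t')$ lie in the same members of $\cU_z$. The class of $t$ is determined by the intersection of these members. This is already an intersection of finitely many of them, so there are countably many classes. Further, $t\not\sim_zt'$ holds exactly if, for some $k\le d_0$ and with positive probability, two independent copies of the above span coincide and contain just one of $\Phi_z(t)$, $\Phi_z(t')$. This condition is Borel by Fubini's theorem.

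(a) Suppose that $Z_0=\{t\in Z\mid\ell(\Phi_z(t))=0\}$ has positive measure. Let $U\subset\ker\ell$ be the smallest subspace containing $\Phi_z(t)$ for almost all $t\in Z_0$. By minimality, $\dim U$ independent samples span $U$ with positive probability. So $U\in\cU_z$. As $U$ meets $\Phi_z(Z)$, it contains $\Phi_z(Z)$.

(b) Suppose this fails along $K_j\to\infty$ and forms $\ell_j$. We may normalize the restrictions of $\ell_j$ to $\lin\Phi_z(Z)$ and assume that they converge to some $\ell\ne0$. The indicator functions of the sets in question then tend to zero at every $t\in Z$ with $\ell(\Phi_z(t))\ne0$. By (a) their integrals tend to zero, a contradiction.
\end{proof}

A \emph{table} consists of a finite Borel partition $\cP$ of $S$, a number $M\in\NN$ and points $t_{P,i}\in S$ for $P\in\cP$ and $1\le i\le M$. Let $P(t)$ be the cell containing $t$. Given any network, choose independent uniform variables $i_x\in\{1,\dots,M\}$ and $u_x\in[0,1]$ for $x\in V$. We write $\EE'$ for the average over these variables alone. For $s\in[0,1]$ put
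\[
\omega'_x:=t_{P(\omega_x),i_x},\qquad
\omega^s_x:=\begin{cases}\omega'_x&\text{if }u_x\le s,\\ \omega_x&\text{otherwise.}\end{cases}
\]
Let $z^s_x$ be the environment of $x$ in $(G,\omega^s)$. Define
\[
a(z,t):=\max\Bigl\{\frac{|J|}M\Bigm| J\subset\{1,\dots,M\},\ \Phi_z(t)\notin\lin\{\Phi_z(t_{P(t),i})\mid i\in J\}\Bigr\}.
\]
The quality of the table is measured by a local function $\alpha$ and a number $\beta$:
\[
\alpha(G,\omega,x):=\int_0^1\EE'a(z^s_x,\omega_x)\,ds,\qquad
\beta:=\int_0^1\PP\bigl(\omega'_o\not\sim_{z^s_o}\omega_o\bigr)\,ds .
\]

\begin{prp}\label{p-table}
For every $\eps>0$ there is a table with $\EE\alpha+\beta<\eps$.
\end{prp}

\begin{proof}
Let $\cP_1,\cP_2,\dots$ be successively finer finite partitions which generate the Borel sets of $S$. Put
\[
g_j(z,t):=\pi\bigl(\{t'\mid t'\not\sim_zt\}\bigm|P_j(t)\bigr).
\]
On null cells we read $\pi(\cdot\,|P)$ as $\pi$. Since there are countably many classes, martingale convergence gives $g_j(z,t)\to0$ for every $z$ and $\pi$-almost every $t$. Take $\cP=\cP_j$. Choose the $t_{P,i}$ at random with law $\pi(\cdot\,|P)$, independently of each other and of everything else. In this proof, expectations include this choice.

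Fix $s$ and let $W$ be the vertex set of $B_{2R}(o)$. Condition on $G$ and on $Y=\{y\in W\setminus\{o\}\mid u_y\le s\}$. Applying (C) to one vertex after another shows that $(\omega_y)_{y\in W}$ has a density $h$ with respect to $\pi^W$. The indices $i_y$, $y\in W$, are distinct with probability at least $1-b^2/M$. Given this event, the marks of $(z^s_o,\omega_o)$ have the density $h_j$ obtained by averaging $h$ over the cells of $\cP_j$ in the coordinates of $Y$. As $h_j\to h$ in $L^1$, we get $\int g_jh_j\,d\pi^W\to0$. By dominated convergence there are numbers $\theta_j\to0$, independent of $M$, with
\begin{equation}\label{e-g}
\int_0^1\EE g_j(z^s_o,\omega_o)\,ds\le\theta_j+b^2/M .
\end{equation}

Next condition on the network, on $(i_y,u_y)_{y\ne o}$, and on the at most $b$ table entries used in $z=z^s_o$. The other entries $t_{P(\omega_o),i}$ are still independent with law $\pi(\cdot\,|P(\omega_o))$. Each of them lies outside the class $Z$ of $\omega_o$ with probability $g_j(z,\omega_o)$. Hence $\omega'_o\notin Z$ has conditional probability at most $g_j(z,\omega_o)+b/M$.

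By Lemma~\ref{l-classes}(a), almost surely, any $d_0$ of these other entries which lie in $Z$ have images spanning $\lin\Phi_z(Z)$. This space contains $\Phi_z(\omega_o)$. So a set $J$ in the definition of $a(z,\omega_o)$ indexes fewer than $d_0$ such entries. The conditional mean of $a(z,\omega_o)$ is therefore at most $g_j(z,\omega_o)+(b+d_0)/M$.

By \eqref{e-g}, the mean of $\EE\alpha+\beta$ over all tables is at most $2\theta_j+(2b^2+2b+d_0)/M$. Take $j$ and $M$ large.
\end{proof}

\section{Jumps of the IDS under condition (C)}\label{s-C}

This section contains the first half of the proof of Theorem~\ref{main2}. Replacing $H$ by $H-\lambda$, we assume $\lambda=0$ here and in Section~\ref{s-T}. We show that discretization hardly increases the kernel on a finite network, and hardly decreases it on the infinite one.

Fix a table. Let $H_s^{x,0}$ and $H_s^{x,1}$ be the operators with marks $\omega^s$ away from $x$ and with mark $\omega_x$, respectively $\omega'_x$, at $x$. Their difference has rank at most $b$. We use Russo's formula in its elementary form: for a function of finitely many marks $\omega^s_x$, the derivative of its mean with respect to $s$ is the sum over $x$ of the mean increments caused by replacing $\omega_x$ with $\omega'_x$.

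\begin{lem}\label{l-finite}
Every finite network satisfies
\[
\EE'\dim\ker H_{G,\omega'}\le\dim\ker H_{G,\omega}+b\sum_{x\in V}\alpha(G,\omega,x).
\]
\end{lem}

\begin{proof}
We have
\[
\frac{d}{ds}\EE'\dim\ker H_{G,\omega^s}=\sum_x\EE'\bigl(\rank H_s^{x,0}-\rank H_s^{x,1}\bigr).
\]
Fix $x$ and all random variables except $i_x$, and put $z=z^s_x$. Choose a nonzero minor of $H_s^{x,0}$ of maximal size, the empty minor being $1$. As a function of the mark $t$ of $x$, it has the form $\ell(\Phi_z(t))$ with $\ell$ linear. Since $\ell(\Phi_z(\omega_x))\ne0$, it vanishes at $t_{P(\omega_x),i}$ for at most a proportion $a(z,\omega_x)$ of the indices $i$. For all other values of $i_x$ the rank does not drop, and it never drops by more than $b$. Now integrate over $s$.
\end{proof}

In infinite volume we replace minors by perturbation determinants. Let $\nu'_H$ be the density of states measure of $H_{G,\omega'}$.

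\begin{lem}\label{l-infinite}
$\nu'_H(\{0\})\ge\nu_H(\{0\})-b\beta$.
\end{lem}

\begin{proof}
For $\operatorname{Im}\zeta>0$ let
\[
\Delta_s(\zeta):=\det\bigl(1+(H_s^{o,1}-H_s^{o,0})(H_s^{o,0}-\zeta)^{-1}\bigr).
\]
We use the standard properties of such determinants \cite[Section IV.3]{GK}. The function $\Delta_s$ is holomorphic, and exchanging the two operators gives its reciprocal. Therefore
\begin{equation}\label{e-detbound}
\bigl|\log|\Delta_s(\zeta)|\bigr|\le b\log\bigl(1+2\|H\|/\operatorname{Im}\zeta\bigr).
\end{equation}
For large $|\zeta|$,
\[
\log|\Delta_s(\zeta)|=-\operatorname{Re}\sum_{k\ge1}\frac{\Tr\bigl((H_s^{o,1})^k-(H_s^{o,0})^k\bigr)}{k\zeta^k}.
\]
Russo's formula and the mass transport principle give
\[
\frac d{ds}\EE\,H_{G,\omega^s}^k(o,o)=\EE\sum_x\bigl((H_s^{x,1})^k-(H_s^{x,0})^k\bigr)(o,o)=\EE\Tr\bigl((H_s^{o,1})^k-(H_s^{o,0})^k\bigr).
\]
Expanding $\log|v-\zeta|$ in the same way, we obtain for large $|\zeta|$
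\begin{equation}\label{e-logdet}
\int\log|v-\zeta|\,d\nu'_H(v)-\int\log|v-\zeta|\,d\nu_H(v)=\int_0^1\EE\log|\Delta_s(\zeta)|\,ds .
\end{equation}
Both sides are harmonic in the upper half plane, the right one by \eqref{e-detbound}. So \eqref{e-logdet} holds in the whole half plane. Put $\zeta=i\eta$, divide by $\log(1/\eta)$ and let $\eta\to0$. By dominated convergence,
\begin{equation}\label{e-jump}
\nu_H(\{0\})-\nu'_H(\{0\})=\lim_{\eta\to0}\int_0^1\EE\,\frac{\log|\Delta_s(i\eta)|}{\log(1/\eta)}\,ds .
\end{equation}

Fix $s$ and condition on $G$ and $(\omega_y,i_y,u_y)_{y\ne o}$. This determines $z=z^s_o$. It also determines the selfadjoint operator $H_*=H_s^{o,0}-F_z(\omega_o)$. The function $t\mapsto\det(1+F_z(t)(H_*-i\eta)^{-1})$ has no zeros and equals $\ell_\eta(\Phi_z(t))$, for a linear form $\ell_\eta$ determined by the conditioning. By multiplicativity of the determinant,
\[
\Delta_s(i\eta)=\frac{\ell_\eta(\Phi_z(\omega'_o))}{\ell_\eta(\Phi_z(\omega_o))}.
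\]
The conditional law of $\omega_o$ is absolutely continuous with respect to $\pi$, and $\omega'_o$ has only finitely many possible values. Lemma~\ref{l-classes}(b) thus shows that the event
\[
\bigl\{\omega'_o\sim_z\omega_o\ \text{ and }\ |\Delta_s(i\eta)|>\log(1/\eta)\bigr\}
\]
has conditional probability tending to zero. Its unconditional probability then tends to zero as well. By \eqref{e-detbound}, the quotient in \eqref{e-jump} is uniformly at most $b+o(1)$. It is at most $o(1)$ when $|\Delta_s(i\eta)|\le\log(1/\eta)$. So the limit in \eqref{e-jump} is at most $b\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} under (C)]
Choose a table with $b(\EE\alpha+\beta)<\eps/3$. The marks $\omega'$ take finitely many values. Hence the entries of all matrices $H_{G,\omega'}$ lie in one finite set. Let $\delta$ be given by Theorem~\ref{main1} for this set, $m=b$ and $\eps/3$. Choose a real polynomial $p$ with
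\[
\chi_{\{0\}}\le p\le\chi_{[-\delta,\delta]}+\eps/3\quad\text{on }[-\|H\|,\|H\|],
\]
and define the local function
\[
f(G,\omega,x):=\EE'\,p(H_{G,\omega'})(x,x)-2\eps/3-b\,\alpha(G,\omega,x).
\]
On a finite network, $\Tr p(H_{G,\omega'})\le\dim\ker H_{G,\omega'}+2\eps|V|/3$. Together with Lemma~\ref{l-finite} this gives \eqref{e-minorant}. By Lemma~\ref{l-infinite},
\[
\EE f\ge\nu'_H(\{0\})-2\eps/3-b\,\EE\alpha\ge\nu_H(\{0\})-\eps.\qedhere
\]
\end{proof}

\section{Jumps of the IDS on treeable networks}\label{s-T}

We now assume (T), and the marks are arbitrary. We first bound the jump by a count of unknowns minus constraints. This count is the Euler characteristic of a sheaf on a graph. Its supermodularity underlies Friedman's theory of the maximum excess \cite{Fr}. The subspaces which enter the count depend on the whole network. The main task is to replace them by local ones.

Fix $\rho\ge R$. A \emph{decoration} of a network consists of distinct labels $u_x\in[0,1]$ and a graph $\cT'$ on $V$ whose edges join vertices at $G$-distance at most $2\rho$. In this section, edges are always those of $\cT'$, and balls are those of $G$. We orient each edge $e$ from the endpoint $e_-$ with the smaller label to the other endpoint $e_+$. The random network is decorated by the labels in (T) and by the edges of $\cT$ of $G$-length at most $2\rho$. It remains unimodular.

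Let $T_y$ be the component of $y$ in the restriction of $\cT'$ to $B_\rho(y)$. Call $y$ \emph{good} if $B_R(y)\subset T_y$, and \emph{bad} otherwise. Since $\cT$ is connected, $\PP(o\text{ is bad})\to0$ as $\rho\to\infty$. Put
\[
\Lambda_v:=\{y\text{ good}\mid v\in T_y\}\subset B_\rho(v),\qquad\Lambda_e:=\Lambda_{e_-}\cap\Lambda_{e_+}.
\]
For a family $U$ of subspaces $U_e\subset\CC^{\Lambda_e}$ define
\begin{align*}
\cL_v(U)&:=\Bigl\{\phi\in\CC^{\Lambda_v}\Bigm|\sum_{y\in\Lambda_v}H_{G,\omega}(v,y)\phi(y)=0,\ \ \phi|_{\Lambda_e}\in U_e\text{ for all }e\ni v\Bigr\},\\
g_v(U)&:=\dim\cL_v(U)-\frac12\sum_{e\ni v}\dim U_e .
\end{align*}
The function $g_v$ is bounded in terms of $D$ and $\rho$, and it is determined by the decorated ball $B_{4\rho}(v)$. We have $\cL_v(U\cap U')=\cL_v(U)\cap\cL_v(U')$ and $\cL_v(U+U')\supset\cL_v(U)+\cL_v(U')$. Thus
\begin{equation}\label{e-super}
g_v(U+U')+g_v(U\cap U')\ge g_v(U)+g_v(U').
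\end{equation}
Let $\cK\subset\ell^2(V)$ consist of the elements of $\ker H_{G,\omega}$ which vanish at all bad vertices. Put $K_e:=\{\phi|_{\Lambda_e}\mid\phi\in\cK\}$.

\begin{lem}\label{l-euler}
\begin{enumerate}[(a)]
\item On a finite decorated network, $\dim\ker H_{G,\omega}\ge\sum_vg_v(U)$ for every family $U$.
\item On the random network, $\EE g_o(K)\ge\nu_H(\{0\})-\PP(o\text{ is bad})$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the bounded operator between Hilbert sums
\[
\partial\colon\bigoplus_v\cL_v(U)\to\bigoplus_eU_e,\qquad(\partial\phi)_e=\phi_{e_+}|_{\Lambda_e}-\phi_{e_-}|_{\Lambda_e}.
\]

(a) Let $(\phi_v)\in\ker\partial$. For good $y$, the value $\phi_v(y)$ does not depend on $v\in T_y$, because $T_y$ is connected. Call it $\phi(y)$, and put $\phi(y)=0$ for bad $y$. If $y$ is good and $H_{G,\omega}(v,y)\ne0$, then $y\in\Lambda_v$. Hence $H_{G,\omega}\phi=0$. So $\ker\partial$ embeds in $\ker H_{G,\omega}$, and $\dim\ker\partial\ge\sum_vg_v(U)$ by counting dimensions.

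(b) Take $U=K$. We claim that $\partial$ has dense range. Let $(\psi_e)$ be orthogonal to the range and let $\phi\in\cK$. The flow $j(e):=\langle\psi_e,\phi|_{\Lambda_e}\rangle$ is absolutely summable by the Cauchy--Schwarz inequality. It has divergence zero at each $v$, because $\phi|_{\Lambda_v}\in\cL_v(K)$. Remove an edge $e$ from the forest $\cT'$ and sum the divergence over the component of $e_-$. This gives $j(e)=0$. As $\phi$ was arbitrary and $\psi_e\in K_e$, we get $\psi_e=0$, and the claim follows.

The equivariant dimension of an equivariant family of closed subspaces is the expected trace of the block of the orthogonal projection at the root. Here an edge $e$ is assigned to the vertex $e_-$. By mass transport this expected trace is a trace, see \cite[Section 5]{AL}. Polar decomposition then shows that, for a bounded equivariant operator, the dimensions of the kernel and of the closed range add up to the dimension of the domain. By the claim, $\ker\partial$ has equivariant dimension
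\[
\EE\dim\cL_o(K)-\EE\sum_{e_-=o}\dim K_e=\EE g_o(K).
\]
The map $\phi\mapsto(\phi|_{\Lambda_v})_v$ embeds $\cK$ in $\ker\partial$. Finally, $\cK$ is the kernel of the restriction from $\ker H_{G,\omega}$ to the bad vertices. So its dimension is at least $\nu_H(\{0\})-\PP(o\text{ is bad})$.
\end{proof}

Dimension is discontinuous, so it does not help to approximate $K_e$ by nearby local subspaces. We need exact agreement between the choices made at the two ends of an edge. We obtain it from repeated sums and intersections of independent samples. A similar procedure is used to round linear programs in \cite{TZ}, and the martingale below is modelled on Ar{\i}kan's polarization argument \cite{Ar}.

Consider a probability space whose $\sigma$-algebra is generated by $\cF_1\subset\cF_2\subset\cdots$, and a random subspace $K$ of $\CC^d$. For a sub-$\sigma$-algebra $\cG$ and a word $w$ in the letters $+$ and $\cap$, we define \emph{$(\cG,w)$-samples} recursively. For the empty word, draw a subspace from the conditional law of $K$ given $\cG$. We call this a $\cG$-sample. A $(\cG,w+)$-sample is the sum, and a $(\cG,w\cap)$-sample the intersection, of two $(\cG,w)$-samples. Every draw uses fresh independent randomness. A \emph{random word of order $L$} has a length which is uniform in $\{0,\dots,L-1\}$ and independent uniform letters.

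\begin{lem}\label{l-descent}
Let $w$ be a random word of order $L$. The following holds for all sufficiently large $r$. If $\cF_r\subset\cG\subset\cF_{r'}$ for some $r'$, then an $(\cF_r,w)$-sample and a $(\cG,w)$-sample differ with probability at most $2d/\sqrt L$.
\end{lem}

\begin{proof}
First let $\cG=\cF_r$. Take independent uniform letters $w_1,w_2,\dots$. Conditionally on $\cF_r$ and the letters, let $X_m$ be the mean dimension of an $(\cF_r,w_1\dots w_m)$-sample, and let $p_m$ be the probability that two such samples differ. The identity $\dim(U+U')+\dim(U\cap U')=\dim U+\dim U'$ shows that $(X_m)$ is a martingale, with values in $[0,d]$. Its increment has modulus one half of the conditional mean of $\dim(U+U')-\dim(U\cap U')$. So $|X_{m+1}-X_m|\ge p_m/2$, and $\sum_m\EE p_m^2\le d^2$. The probability in the lemma is thus $L^{-1}\sum_{m<L}\EE p_m\le d/\sqrt L$.

It remains to show, for each fixed word, that passing from $\cF_r$ to $\cG$ changes the probability by $o(1)$ as $r\to\infty$, uniformly in $\cG$. The two subspaces to be compared are built from subspaces $K_1,\dots,K_M$. The first half of these are $\cF_r$-samples and the second half are $\cG$-samples.

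Let $\Pi_i$ be the orthogonal projection onto $K_i$. Any subspace built from the $K_i=\ker(1-\Pi_i)$ by sums and intersections is a coordinate projection of the kernel of a matrix whose entries are affine in those of the $\Pi_i$. Its dimension is therefore determined by the ranks of two such matrices. Two subspaces agree exactly if their sum and their intersection have the same dimension. So agreement of our two samples is decided by which members of a fixed finite list of polynomials in the entries of the $\Pi_i$ vanish. Let $\Psi(K_i)$ be the vector of monomials in the entries of $\Pi_i$ up to a sufficiently high degree. Each polynomial on the list has the form $\Theta(\Psi(K_1),\dots,\Psi(K_M))$ with $\Theta$ multilinear.

Call a random variable \emph{finitary} if it agrees with an $\cF_r$-measurable one outside an event whose probability tends to zero as $r\to\infty$. Indicators of events are finitary. So are Borel functions of finitely many finitary variables, and limits of almost surely eventually constant sequences of finitary variables. Among the finitary random subspaces which almost surely contain $\Psi(K)$, there is one of minimal expected dimension. Indeed, the successive intersections of a minimizing sequence stabilize. Call it $Y$. For any $r'$ and any $\cF_{r'}$-measurable linear map $\ell$ into a finite dimensional space,
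\begin{equation}\label{e-generic}
\ell(\Psi(K))=0\iff\ell|_Y=0\qquad\text{almost surely}.
\end{equation}
Otherwise we could lower the expected dimension by replacing $Y$ with $Y\cap\ker\ell$ on the event $\ell(\Psi(K))=0$.

Choose $\cF_r$-measurable subspaces $Y_r$ with $\theta_r:=\PP(Y_r\ne Y)\to0$. For $0\le i\le M$, let $E_i$ be the event that $\Theta(\Psi(K_1),\dots,\Psi(K_i),\cdot,\dots,\cdot)$ vanishes on $Y_r^{M-i}$. Let $\Pi$ be the projection onto $Y_r$, and let $\ell_i$ map a vector $v$ to the multilinear form
\[
\Theta(\Psi(K_1),\dots,\Psi(K_{i-1}),v,\Pi\,\cdot,\dots,\Pi\,\cdot).
\]
Then $E_i=\{\ell_i(\Psi(K_i))=0\}$ and $E_{i-1}=\{\ell_i|_{Y_r}=0\}$. Fix the auxiliary randomness used for $K_1,\dots,K_{i-1}$. Now $\ell_i$ and $Y_r$ are measurable with respect to the $\sigma$-algebra from which $K_i$ is sampled. Hence $(\ell_i,Y_r,K_i)$ has the same law as $(\ell_i,Y_r,K)$, and \eqref{e-generic} gives $\PP(E_i\triangle E_{i-1})\le\theta_r$.

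Thus, outside an event of probability $M\theta_r$, our polynomial vanishes exactly if $\Theta$ vanishes on $Y_r^M$. The latter event does not involve $\cG$. Applying this to every polynomial on the list finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} under (T)]
Choose $\rho$ with $\PP(o\text{ is bad})<\eps/3$. Constants $C$ depend only on $D$ and $\rho$. Define a measure of total mass at most $C$ on decorated networks with a distinguished edge by
\[
\hat\mu(F):=\EE\sum_{e_-=o}F(e)=\EE\sum_{e_+=o}F(e).
\]
The two expressions agree by mass transport. If $\hat\mu=0$, take $U_e=0$ in what follows. Otherwise apply Lemma~\ref{l-descent} to the normalization of $\hat\mu$ and to $K=K_e$. Here $\cF_r$, $r\ge4\rho$, is generated by the decorated ball $B_r(e_-)$ together with $e$. The order of the labels embeds $\CC^{\Lambda_e}$ in a fixed $\CC^d$. Let $L$ be large and take $r$ as in the lemma.

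The conditional law of $K_e$ given $\cF_r$ is a Borel kernel. We may assume that it is defined for all decorated balls and is carried by the subspaces of $\CC^{\Lambda_e}$. On an arbitrary decorated network, draw one random word $w$ of order $L$. Then use the kernel to draw an $(\cF_r,w)$-sample $U_e$ for each edge. Let $f_0(v)$ be the mean of $g_v(U)$ over these draws. This is a local function of the decorated network. By Lemma~\ref{l-euler}(a), it satisfies \eqref{e-minorant} for every decoration of every finite network.

To estimate $\EE f_0$, sample the whole tuple $(K_e)_{e\ni o}$ from its conditional law given the decorated ball $B_{r+2\rho}(o)$. Combine independent such tuples componentwise according to the same word $w$, and call the result $\widetilde U$. By \eqref{e-super} and induction on the length of $w$,
\[
\EE g_o(\widetilde U)\ge\EE g_o(K).
\]
Under $\hat\mu$, the component $\widetilde U_e$ is a $(\cG,w)$-sample, where $\cG$ is generated by $e$ and by $B_{r+2\rho}(e_-)$ or $B_{r+2\rho}(e_+)$, according to which endpoint is $o$. In both cases $\cF_r\subset\cG\subset\cF_{r+4\rho}$. By Lemma~\ref{l-descent}, the expected number of edges $e\ni o$ with $U_e\ne\widetilde U_e$ is at most $C/\sqrt L$. Hence $\EE f_0\ge\EE g_o(K)-C/\sqrt L$. For large $L$, Lemma~\ref{l-euler}(b) gives $\EE f_0\ge\nu_H(\{0\})-2\eps/3$.

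It remains to remove the decoration. For $y\in B_{2\rho}(x)$ with $u_x<u_y$, the event that $xy$ is an edge of $\cT$ can be approximated in measure by an event depending only on $y$ and a large labelled ball about $x$. This defines a graph $\cT''$ by a local rule, on every network with distinct labels. By mass transport, the probability that $\cT''$ and $\cT'$ differ in the fixed ball on which $f_0(o)$ depends can be made arbitrarily small. Evaluate $f_0$ with $\cT''$ and average over independent uniform labels. The result is a local function $f$ which satisfies \eqref{e-minorant}. If the approximation is good enough, then $\EE f\ge\EE f_0-\eps/3$.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{s-proof}

We use \cite[Lemma 6.3]{LV}: if probability measures $\nu_n$ on $\RR$ converge weakly to a probability measure $\nu$, and $\nu_n(\{\lambda\})\to\nu(\{\lambda\})$ for every $\lambda$, then the distribution functions converge uniformly.

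\begin{proof}[Proof of Theorem \ref{main3}]
Let the family consist of the functions $H_{G,\omega}^k(x,x)$, $k\in\NN$, and of the functions given by Theorem~\ref{main2} for each atom $\lambda$ of $\nu_H$ and each $\eps=1/j$, $j\in\NN$. Let $\nu_n$ have distribution function $N_{G_n,\omega_n}$. These measures are supported in $[-\|H\|,\|H\|]$ and their moments converge. So $\nu_n\to\nu_H$ weakly, and $\limsup_n\nu_n(\{\lambda\})\le\nu_H(\{\lambda\})$ for all $\lambda$. If $\lambda$ is an atom, \eqref{e-minorant} gives $\liminf_n\nu_n(\{\lambda\})\ge\nu_H(\{\lambda\})-1/j$ for every $j$. Thus all point masses converge, and the quoted lemma applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-equiv}]
The family in Theorem~\ref{main3} is countable, so (i) implies (ii) for almost sure convergence. For convergence in probability, pass from any subsequence to a further one along which the averages of all members of the family converge almost surely. Conversely, apply (ii) to the operator of multiplication by $f$ and take first moments.
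\end{proof}

\section{Periodic, Anderson and percolation Hamiltonians}\label{s-models}

In this section we apply the results to concrete classes of models. For countable discrete $S$, \emph{Benjamini--Schramm convergence} to $\mu$ means that the frequency of each isomorphism type of rooted ball converges to its probability under $\mu$. Sofic approximations of a finitely generated group are the sequences which converge in this sense to its coloured Cayley graph.

\begin{cor}\label{c-countable}
Let $S$ be countable and let $(G_n,\omega_n)$ converge to $\mu$ in the sense of Benjamini and Schramm. Then $\|N_{G_n,\omega_n}-N_H\|_\infty\to0$ for every $H$ satisfying (A). If the networks are random and the frequencies converge in probability, then so does the norm.
\end{cor}

\begin{proof}
Condition (C) holds with any $\pi$ which charges all points. There are countably many types of balls, so convergence of their frequencies implies convergence of the averages of all local functions. Apply Corollary~\ref{c-equiv}.
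\end{proof}

For finite $S$ this is the extension of \cite[Theorem C]{DPS} from rational to arbitrary coefficients. It also extends \cite{ATV} from integer to complex weights. For periodic operators on sofic groups it gives the approximation theorem of \cite{Ja}. In all these cases, only Theorem~\ref{main1} and weak convergence are needed.

\begin{cor}\label{c-iid}
Let the finite graphs $G_n$ converge in the sense of Benjamini and Schramm, with $|V_n|\to\infty$. Equip them and their limit with independent marks of an arbitrary law $\pi$. For every $H$ satisfying (A), $\|N_{G_n,\omega_n}-N_H\|_\infty\to0$ in probability. The convergence is almost sure if $|V_n|/\log n\to\infty$.
\end{cor}

\begin{proof}
Condition (C) is clear. For a local function $f$, the mean of $\langle f\rangle_{G_n,\omega_n}$ tends to $\EE f$. Changing one mark changes the average by $O(1/|V_n|)$. By the bounded differences inequality, a fixed deviation from the mean has probability at most $2e^{-c|V_n|}$. Now use the Borel--Cantelli lemma and Corollary~\ref{c-equiv}.
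\end{proof}

This covers, on every sofic group, the Anderson model, site and bond percolation, random hopping terms, random conductances and magnetic phases, and all combinations of these. The matrix elements may be arbitrary measurable functions of the nearby marks.

\begin{rem}
Boundedness of the entries is inessential. Let $H^{(k)}$ arise from $H$ by deleting all entries of modulus greater than $k$. The two counting functions differ by at most the proportion of affected rows. This proportion is the average of a local function whose expectation tends to zero as $k\to\infty$. So under condition (i) of Corollary~\ref{c-equiv}, $N_{G_n,\omega_n}$ still converges uniformly, with limit $\lim_kN_{H^{(k)}}$.
\end{rem}

Finally, let $G$ be a Cayley graph of a finitely generated group $\Gamma$, and let the marks have \emph{any} invariant law. After the labels $u$ are attached, the action of $\Gamma$ is essentially free. Condition (T) then says that its orbit relation is treeable. This is clear for free groups. It holds for amenable groups by \cite{OW}, and for surface groups by \cite{CGMT}. Condition (T) also holds whenever $G$ itself is a unimodular random tree. Theorem~\ref{main3} applies in all these cases, whatever the correlations of the disorder.

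Suppose that $\Gamma$ is amenable and the law is ergodic. By the ergodic theorem of \cite{Li}, the networks induced on a tempered F{\o}lner sequence almost surely satisfy the hypothesis of Theorem~\ref{main3}. Their Hamiltonians differ from the restrictions of $H_{G,\omega}$ in a vanishing proportion of rows. This recovers \cite[Theorem 2.4]{LV} for Cayley graphs.

\section{The general case and the Singer conjecture}\label{s-singer}

We have not decided whether Theorem~\ref{main3} holds for every unimodular $\mu$. The Singer conjecture asserts that the $L^2$-Betti numbers of a closed aspherical manifold vanish outside the middle degree. Gromov \cite{Gr} proved it for K\"ahler manifolds whose lifted K\"ahler form has a bounded primitive. The next argument uses no bound on the primitive.

\begin{prp}
Suppose that the conclusion of Theorem~\ref{main3} holds for all unimodular $\mu$. Then every closed aspherical K\"ahler manifold $M$ with residually finite fundamental group satisfies the Singer conjecture.
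\end{prp}

\begin{proof}
Let $p<\dim_\CC M$. Triangulate $M$, order its vertices, and let $\kappa$ be a real simplicial $2$-cocycle in the K\"ahler class. Let $M_n$ be the covers given by a decreasing chain of normal subgroups of finite index with trivial intersection. Let $G_n$ be the incidence graph of the simplices of $M_n$, with each incidence coloured by its image in $M$. These graphs converge to the corresponding graph of the universal cover $\widetilde M$, rooted uniformly in a fundamental domain.

Let $X$ be a $1$-cochain with independent values, uniform in $[0,1]$. Mark the $2$-simplices of $M_n$ by $\omega_n=dX+\theta_n\kappa$, and the other simplices by $0$. Let $\mu$ be given by the marks $dX$ on $\widetilde M$. We claim that $\langle f\rangle_{G_n,\omega_n}\to\EE f$ in probability for every local function $f$, whenever $\theta_n\to0$.

Indeed, $\kappa=dY$ on the contractible space $\widetilde M$. For large $n$, each ball of a given radius lifts to one of finitely many fixed balls in $\widetilde M$. There the marks are $d(X+\theta_nY)$. On a fixed finite set of edges, the law of $X+\theta_nY$ tends to that of $X$ in total variation. So the means converge. The variances are $O(1/|V_n|)$, and the claim follows.

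For cochains $\phi$ and $\psi$ of degrees $p$ and $p+1$ put
\[
T(\phi,\psi):=(\omega_n\smile\phi+d\psi,\ d\phi).
\]
Then $H=T^*T$, extended by zero to the other simplices, satisfies (A). On a general network we set a row of $T$ equal to zero if its neighbourhood is not of the required type. With $Z^p$ denoting the space of cocycles,
\[
\dim\ker T=\dim Z^p+\dim Z^{p+1}-\rank\bigl([\omega_n]\smile\cdot\,\colon H^p(M_n;\CC)\to H^{p+2}(M_n;\CC)\bigr).
\]
The last rank is $0$ for $\theta_n=0$. For $\theta_n=1/n$ it equals the Betti number $b_p(M_n)$, by the hard Lefschetz theorem. By hypothesis, the normalized kernel dimensions have the same limit for both choices. Hence $b_p(M_n)/|V_n|\to0$. By L\"uck's theorem \cite{Lu}, $b_p(M_n)$ divided by the degree of the cover converges to the $p$-th $L^2$-Betti number, which therefore vanishes. Poincar\'e duality gives the degrees above the middle.
\end{proof}

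\end{document}
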